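\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\title[Essential dimensions in arbitrary dimension]{Essential dimensions of polarized endomorphisms of normal projective varieties}
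\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar and Zhuang asked whether polarized endomorphisms are incompressible. We treat Galois endomorphisms $f$ of large degree on an arbitrary polarized normal projective variety $X$. We prove the sharp bound $\ed(f)\ge \dim X-\frac12\dim\Alb(X)$, and we show that $f$ is incompressible when it acts as a scalar on $N^1(X)$. For rationally connected $X$ the required degree is explicit. The explicit bound comes from a general lower bound for essential dimension in terms of intersection numbers, which also applies to non-Galois polynomial endomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are irreducible and defined over $\bC$.

\medskip

The \emph{essential dimension} $\ed(f)$ of a finite surjective morphism $f$, introduced by Buhler and Reichstein \cite{BR97}, is the least $d$ for which $f$ arises, birationally, by base change from a cover of $d$-dimensional varieties. If $\ed(f)$ equals the dimension of the source, $f$ is called \emph{incompressible}. An endomorphism $f$ of a normal projective variety $X$ is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample Cartier divisor $H$ and an integer $q>1$. It is \emph{Galois} if it is the quotient map of $X$ by a finite group.

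Koll\'ar and Zhuang proved that multiplication maps of abelian varieties are incompressible, and asked whether the same holds for all polarized endomorphisms \cite[Theorem~1 and Question~19]{KZ}. Luo, Oguiso and Zhang \cite{LOZ25} found counterexamples on $\bP^1\times\bP^1$ and on abelian surfaces, and proved positive results for iterates on abelian varieties. For Galois endomorphisms, Luo and Zhang settled the case of $\bP^n$ \cite[Theorem~1.6]{LZ26}. Fang, Luo and Zhang \cite{FLZ26} treated smooth birationally ruled surfaces, where they showed that a lower bound on the degree, depending on the surface, is needed. These two papers rest on the classifications of reflection groups and of finite subgroups of $\PGL_2$.

Our first theorem imposes no condition on the dimension, the singularities or the birational type of the normal variety $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n$, let $H$ be an ample Cartier divisor, and put $A=\Alb(X)$ and $b=\dim A$. There is an integer $N=N(X,H)$ such that the following assertions hold for every Galois endomorphism $f$ of $X$ with $f^*H\equiv qH$ and $q>N$.
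\begin{enumerate}
\item $X$ is an equivariant compactification of a semiabelian variety which is isogenous to $\bG_m^{n-b}\times A$.
\item $\ed(f)\ge n-\lfloor b/2\rfloor$. In particular, $f$ is incompressible if $b\le 1$.
\item If the endomorphism of $A$ induced by $f$ maps every abelian subvariety onto a translate of itself, then $f$ is incompressible.
\end{enumerate}
\end{theorem}

We call $f$ \emph{$q$-scalar} if $f^*$ is multiplication by $q$ on $N^1(X)$. This is automatic for a $q$-polarized endomorphism of an elliptic ruled surface or of a variety of Picard number one. On $\bP^1\times\bP^1$ it says that $f$ preserves both rulings. The next statement therefore extends \cite[Theorem~1.3(2)]{FLZ26} to all normal projective varieties.

\begin{corollary}\label{cor:scalar}
For every normal projective variety $X$ there is an integer $N(X)$ such that every $q$-scalar Galois endomorphism of $X$ with $q>N(X)$ is incompressible.
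\end{corollary}

\begin{remark}
The inequality in Theorem~\ref{thm:main}(2) is sharp (Example~\ref{ex:sharp}). The constant $N$ has to depend on $H$ by \cite[Remark~3.3]{FLZ26}, and $N(X)$ is unbounded even among surfaces by \cite[Examples~4.9 and~4.10]{FLZ26}. For smooth $X$ and any $q$, Jiang and Luo \cite[Theorem~1.1]{JL26} proved that $X$ is a toric fibration over an \'etale quotient of an abelian variety. They note that smoothness cannot be dropped. Theorem~\ref{thm:main}(1) says that it can be dropped when the degree is large.
\end{remark}

For rationally connected varieties we obtain effective statements.

\begin{theorem}\label{thm:effective}
Let $f$ be a Galois endomorphism of a normal projective variety $X$ of dimension $n$, with $f^*H\sim qH$ for an ample Cartier divisor $H$ and $q>1$.
\begin{enumerate}
\item Suppose that $\Pic(X)$ is torsion free (for instance, that $X$ has a rationally connected resolution). Then
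$$q^{\,n-\ed(f)}\ \text{ divides }\ (n+1)^n\,(H^n)^{\,n+\ed(f)+1}.$$
In particular, $f$ is incompressible unless $q$ divides $(n+1)^n(H^n)^{2n}$.
\item Suppose that $X$ is smooth and rationally connected and that $f$ is $q$-scalar. Then $f$ is incompressible.
\end{enumerate}
\end{theorem}

Part (2) is obtained by running the argument of \cite{LZ26} on the Cox ring, which is a polynomial ring by \cite{JL26}. Part (1) comes from the following general lower bound.

\begin{theorem}\label{thm:tool}
Let a finite group $G$ act faithfully on a normal projective variety $Z$ of dimension $n$, and put $d=\ed(Z\to Z/G)$. Let $e$ be the least common multiple of the orders of those elements of $G$ which have a fixed point on $Z$. Then
$$|G|\ \text{ divides }\ e^{d}\,(L_1\cdots L_n)$$
for all $G$-linearized line bundles $L_1,\dots,L_n$ on $Z$.
\end{theorem}

The proof combines the standard models from the fixed point method of Reichstein and Youssin \cite{RY00} with intersections of invariant cycles, which Haution \cite{Hau19} and Koll\'ar and Zhuang \cite[\S3]{KZ} use for abelian groups. Here $G$ is arbitrary, and no point with a large stabilizer is required. Bounds in the opposite direction, from Chern numbers, are given in \cite{Hau26}.

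Applied to Galois closures, the method goes beyond the Galois case. Recall that a polynomial map $f\colon\bA^n\to\bA^n$ of degree $q$ is \emph{regular} if it extends to an endomorphism of $\bP^n$. Equivalently, its homogeneous part $F$ of degree $q$ is a finite map. We write $\deg_xF$ for the local degree of $F$ at $x$.

\begin{theorem}\label{thm:poly}
Let $f$ be a regular polynomial endomorphism of $\bA^n$ of degree $q>1$, not necessarily Galois. Let $p$ be a prime factor of $q$, let $p^a$ be the largest power of $p$ dividing $q$, and put
$$\Sigma=\{0\}\cup\{x\in\bA^n\mid \deg_xF\ge p^{a+1}\}.$$
Then $\ed(f)\ge\codim\Sigma$. In particular, $f$ is incompressible if all local degrees of its restriction to the hyperplane at infinity are less than $p^{a+1}$.
\end{theorem}

For fixed $n$ and all but finitely many $q$, the last condition holds on a dense Zariski open set of maps (Remark~\ref{rem:open}).

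We do not decide whether every endomorphism of $\bP^n$ is incompressible \cite[Question~1.7]{LZ26}. Example~\ref{ex:lattes} shows that this question cannot be answered by working with one prime at a time.

The paper is arranged as follows. Section~\ref{sec:prelim} gathers known facts. Theorems~\ref{thm:tool} and~\ref{thm:poly} are proved in Section~\ref{sec:int}, and Theorem~\ref{thm:effective} in Section~\ref{sec:rc}. Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar} are proved in Section~\ref{sec:general}.

\section{Preliminary results}\label{sec:prelim}

We write $\sim$ for linear equivalence and $\equiv$ for numerical equivalence.

\subsection{Group actions}

Let a finite group $\Gamma$ act on a projective variety $W$ with kernel $I$, and let $L$ be a $\Gamma$-linearized line bundle. Then $I$ acts on $L$ through a character. We use two standard facts.
\begin{itemize}
\item If this character is trivial, then $L$ has a nonzero $\Gamma$-invariant rational section (Hilbert's Theorem 90).
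\item If every stabilizer $\Gamma_w$ acts trivially on the fibre $L_w$, then $L$ descends to a line bundle on $W/\Gamma$ (Kempf's descent lemma).
\end{itemize}

\begin{definition}
A faithful action of a finite group $G$ on a smooth projective variety $Y$ is in \emph{standard form} if there is a $G$-stable simple normal crossing divisor $E=\sum E_i$ such that $G$ acts freely on $Y\setminus E$, and such that $g(E_i)$ is equal to or disjoint from $E_i$ for all $g$ and $i$.
\end{definition}

Every faithful $G$-variety has an equivariant birational model in standard form \cite[\S3]{RY00}. The first assertion of the next lemma is contained in \cite[\S4]{RY00}.

\begin{lemma}\label{lem:standard}
Let $Y$ be in standard form, and let $y$ be a general point of a closed subvariety of codimension $r$. Then $G_y$ is abelian of rank at most $r$. Moreover, every character of a subgroup of $G_y$ is afforded by the fibre at $y$ of some $G$-linearized line bundle on $Y$.
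\end{lemma}

\begin{proof}
Let $E_1,\dots,E_s$ be the components of $E$ through $y$. They contain the subvariety, so $s\le r$. The group $G_y$ preserves each $E_i$, and acts on its normal line at $y$ by a character $\chi_i$.

Suppose that $\chi_i(g)=1$ for all $i$. The fixed locus of $g$ is smooth at $y$ with tangent space $(T_yY)^g$, and this space surjects onto each normal line. So the fixed locus is not contained in $E$, and $g=1$. Hence $G_y$ is abelian and the $\chi_i$ generate its character group.

Finally, $\chi_i$ is afforded by $\cO_Y(E_i')$, where $E_i'$ is the reduced union of the translates of $E_i$, and characters of subgroups extend to $G_y$.
\end{proof}

\subsection{Essential dimensions}

Let $f$ be a finite surjective morphism of normal projective varieties, let $Z$ be its Galois closure, and let $G$ be the Galois group. A \emph{compression} is a dominant $G$-equivariant rational map $Z\dashrightarrow Y$ with $G$ acting faithfully on $Y$. By \cite[Lemmas~2.2 and~2.3]{BR97}, $\ed(f)$ is the least dimension of such a $Y$.

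Replacing $\bC(Y)$ by its algebraic closure in $\bC(Z)$, we may assume that the general fibres are irreducible. We may also assume that $Y$ is in standard form. A compression for $G$ is a compression for every subgroup of $G$.

We need two results of Koll\'ar and Zhuang.

\begin{proposition}[{\cite[Propositions~4 and~8]{KZ}}]\label{prop:KZ}
\
\begin{enumerate}
\item Let $A$ be an abelian variety. A dominant rational map from $A$ to a non-uniruled variety, with irreducible general fibres, is birational to the quotient $A\to A/B$ by an abelian subvariety.
\item Let a finite abelian group of exponent dividing $e$ act faithfully on a smooth projective rationally connected variety of dimension $d$. Then its order divides $e^d\prod_p p^{\lfloor d/(p-1)\rfloor}$.
\end{enumerate}
\end{proposition}

To obtain (2) from \cite[Proposition~8]{KZ}, note that the latter gives a subgroup of index at most $p^{\lfloor d/(p-1)\rfloor}$ in the Sylow $p$-subgroup which has a fixed point. Such a subgroup has rank at most $d$.

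\subsection{Varieties with polarized endomorphisms}

For a normal projective variety $X$, the Albanese morphism $\alpha\colon X\to A$ is the universal morphism to an abelian variety. It satisfies $\Pic^0(X)=\alpha^*\Pic^0(A)$. The following results are proved in \cite{JL26} for all int-amplified endomorphisms.

\begin{theorem}[{\cite[Proposition~1.2 and Theorem~1.4]{JL26}}]\label{thm:JL}
Let $f$ be an endomorphism of a normal projective variety $X$ with $f^*H\equiv qH$, where $H$ is ample and $q>1$.
\begin{enumerate}
\item The Albanese morphism of $X$ is surjective and flat, with normal integral fibres.
\item If $X$ is smooth and rationally connected and $f$ is Galois, then $X$ is toric.
\end{enumerate}
\end{theorem}

\section{Essential dimensions and intersection numbers}\label{sec:int}

We prove Theorem~\ref{thm:tool} in a form suited to induction, in which the action need not be faithful and the map need not be dominant.

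\begin{proposition}\label{prop:key}
Let $Y$ be a $d$-dimensional $G$-variety in standard form. Let a subgroup $\Gamma\le G$ act on a projective variety $W$ of dimension $m$, and let $\sigma\colon W\dashrightarrow Y$ be a $\Gamma$-equivariant rational map. Suppose that $\gamma^e=1$ for every $\gamma\in\Gamma$ with a fixed point on $W$. Then $|\Gamma|$ divides $e^d(L_1\cdots L_m)$ for all $\Gamma$-linearized line bundles $L_1,\dots,L_m$ on $W$.
\end{proposition}

\begin{proof}
We argue by induction on $m$; for $m=0$ the intersection number is $1$. Replacing $W$ by the closure of the graph of $\sigma$ preserves the hypothesis on $e$ and the intersection numbers. So we may assume that $\sigma$ is a morphism.

Let $I$ be the kernel of the action on $W$, and let $y$ be a general point of $\sigma(W)$. Then $I\le G_y$. By Lemma~\ref{lem:standard}, there are $G$-linearized line bundles $M_i$ on $Y$ such that $I$ acts trivially on $L_i':=L_i\otimes\sigma^*M_i^{-1}$. We have
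\begin{equation}\label{eq:telescope}
L_1\cdots L_m=\sigma^*M_1\cdots\sigma^*M_m+\sum_{i=1}^m L_i'\cdot\Pi_i ,
\end{equation}
where $\Pi_i=\sigma^*M_1\cdots\sigma^*M_{i-1}\cdot L_{i+1}\cdots L_m$. We show that $|\Gamma|$ divides $e^d$ times each term on the right.

The bundle $L_i'$ has a $\Gamma$-invariant rational section. Its Weil divisor is an integral combination of $\Gamma$-orbits of prime divisors $V\subset W$. Writing $\Gamma_V$ for the stabilizer of $V$, we get
$$L_i'\cdot\Pi_i=\sum_V a_V\,[\Gamma:\Gamma_V]\,(\Pi_i\cdot V),\qquad a_V\in\bZ,$$
where $V$ runs over representatives of the orbits. By induction applied to $(\Gamma_V,V,\sigma|_V)$, the order $|\Gamma_V|$ divides $e^d(\Pi_i\cdot V)$. Hence $|\Gamma|$ divides $e^d(L_i'\cdot\Pi_i)$.

The first term of \eqref{eq:telescope} vanishes unless $\dim\sigma(W)=m$. In that case $I$ is abelian of rank at most $d-m$ by Lemma~\ref{lem:standard}. Since $I$ is killed by $e$, its order divides $e^{d-m}$. On the other hand, each $\sigma^*M_i^{e}$ descends to $W/\Gamma$, and $W\to W/\Gamma$ has degree $|\Gamma/I|$. So $|\Gamma/I|$ divides $e^m(\sigma^*M_1\cdots\sigma^*M_m)$. Multiplying these two divisibilities completes the proof.
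\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Apply Proposition~\ref{prop:key} with $\Gamma=G$ and $W=Z$ to a compression of minimal dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We regard $f$ as an endomorphism of $\bP^n$, so that $f^*H_\infty=qH_\infty$. Let $\pi\colon Z\to\bP^n$ be its Galois closure, with group $G$. Let $Z\dashrightarrow Y$ be a compression with $Y$ in standard form and of dimension $d=\ed(f)$. Put $m=\codim\Sigma$.

\smallskip
\emph{Step 1: lifts to the cone.}
The group $G$ permutes faithfully the $q^n$ morphisms $\pi_i\colon Z\to\bP^n$ with $f\circ\pi_i=\pi$. The Cartier divisor $D=\pi_i^*H_\infty=\frac1q\pi^*H_\infty$ is independent of $i$ and $G$-stable. So $L=\cO_Z(D)$ is $G$-linearized, and $L^q=\pi^*\cO(1)$ as linearized bundles.

For a variety $V$ mapping to $Z$, let $\widehat V\to V$ be the pull-back of $L^{-1}$ with the zero section removed. The canonical section of $L$ is a $G$-invariant function $z$ on $\widehat Z$. In homogeneous coordinates, $\pi_i=[s_i:z]$ and $\pi=[s:z^q]$ for morphisms $s_i,s\colon\widehat Z\to\bA^n$ which are homogeneous of degrees $1$ and $q$ along the fibres. The group $G$ fixes $s$ and permutes the $s_i$. We have $\hat f(s_i,z)=s$, where $\hat f(x,z)=z^qf(x/z)$. In particular, $F\circ s_i=s$ over $D$.

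The map $(x,z)\mapsto(\hat f(x,z),z)$ is \'etale at $(x,0)$ whenever $F$ is \'etale at $x$. Two lifts through an \'etale map which agree at a point agree near it. Hence the $s_i$ take pairwise distinct values at every point over $D$ whose image under $s$ is not a critical value of $F$.

\smallskip
\emph{Step 2: the variety $W$.}
Let $W_0$ be the normalization of a component of $D$, and let $G_{W_0}$ be the stabilizer of that component. Then $W_0/G_{W_0}=H_\infty$. The kernel of the action on $W_0$ has order equal to the ramification index of $\pi$ along $W_0$, which is a multiple of $q$.

Let $\Pi\subset\bA^n$ be a general linear subspace of dimension $m$. It meets the cone $F(\Sigma)$ only at $0$. Let $W\subset W_0$ be a component of the preimage of $\bP(\Pi)\subset H_\infty$; it maps finitely onto $\bP(\Pi)$. Let $\Gamma\le G_{W_0}$ be the stabilizer of $W$, and let $I$ be the kernel of its action on $W$. Then
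$$q\ \text{ divides }\ |I|,\qquad L^{m-1}\cdot W=|\Gamma/I|/q^{m-1}.$$

Since $Z$ is normal, the compression induces a rational map $W_0\dashrightarrow Y$. As $\Pi$ is general, this restricts to $W$. Let $e$ be the least common multiple of the orders of the elements of $\Gamma$ with a fixed point on $W$. By Proposition~\ref{prop:key}, $q^{m-1}|I|$ divides $e^d$. Therefore
\begin{equation}\label{eq:qm}
q^m\ \text{ divides }\ e^d .
\end{equation}

\emph{Step 3: the $p$-part of $e$.}
By Step 1 and the generality of $\Pi$, the restrictions $s_i|_{\widehat W}$ are pairwise distinct. Since $\deg F=q^n$, they are all the lifts of $s|_{\widehat W}$ through $F$.

Let $g\in\Gamma$ be a $p$-element fixing a point $w\in W$. It acts on the fibre of $\widehat W$ over $w$ by a scalar $\zeta$. Since $L^q=\pi^*\cO(1)$, we have $\zeta^q=1$, and hence $\zeta^{p^a}=1$. The automorphism $g'=\zeta^{-1}g$ of $\widehat W$ has $p$-power order, preserves $s$, and fixes a point $\hat w$ over $w$. So it permutes the lifts $s_i|_{\widehat W}$, and all lifts in one orbit take the same value $x$ at $\hat w$.

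Evaluating at general points near $\hat w$, we see that the length of this orbit is at most $\deg_xF$. Now $F(x)=s(\hat w)\in\Pi\setminus\{0\}$, so $x\notin\Sigma$ and $\deg_xF<p^{a+1}$. Thus every orbit has length dividing $p^a$. It follows that $g^{p^a}=(g')^{p^a}$ fixes every $s_i|_{\widehat W}$, hence every $\pi_i$, so that $g^{p^a}=1$.

We have shown that $p^{a+1}\nmid e$. Comparing powers of $p$ in \eqref{eq:qm} gives $am\le ad$.
\end{proof}

The proof above uses a single prime. The next example shows that such arguments cannot apply to all endomorphisms of $\bP^n$.

\begin{example}\label{ex:lattes}
Let $n\ge2$, let $E$ be an elliptic curve, and let $K\subset E$ be a cyclic subgroup of order $q$. Put $Z=\{z\in E^{n+1}\mid\sum z_j=0\}$ and $K_Z=Z\cap K^{n+1}\cong K^n$. The quotients of $Z$ by $S_{n+1}$ and by $G=K_Z\rtimes S_{n+1}$ are complete linear systems of degree $n+1$ on $E$ and on $E/K$. This gives a $q$-polarized endomorphism
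$$f\colon\bP^n\cong Z/S_{n+1}\longrightarrow Z/G\cong\bP^n .$$
Now take $E=\bC/\bZ[i]$, and let $q=p>n+1$ be a prime with $p\equiv3\pmod 4$. Then $Z$ is the Galois closure of $f$. We claim that $\ed(f)=n$, although
$$\ed(Z\to Z/P)\le\lceil n/2\rceil\quad\text{for every Sylow subgroup }P\le G .$$

Since $-1$ is not a square modulo $p$, we have $K\cap iK=0$. So the homomorphism $Z\to E^{\lceil n/2\rceil}$ given by $(z_1+iz_2,\,z_3+iz_4,\dots)$, with last entry $z_n$ if $n$ is odd, is injective on the Sylow $p$-subgroup $K_Z$. For $\ell\ne p$, a Sylow $\ell$-subgroup of $S_{n+1}$ has a faithful representation of dimension $\lfloor (n+1)/\ell\rfloor\le\lceil n/2\rceil$, and this bounds its essential dimension \cite[Theorem~3.1]{BR97}.

Next, let $Z\dashrightarrow Y$ be a compression for $G$ with irreducible general fibres. By Proposition~\ref{prop:KZ}(1), the maximal rationally connected quotient of $Y$ is $Z/B$ for an abelian subvariety $B$, which must be $S_{n+1}$-stable. As $T_0Z$ is an irreducible representation, $B=0$ or $B=Z$. In the first case $\dim Y=n$. In the second case $Y$ is rationally connected, and Proposition~\ref{prop:KZ}(2) applied to $K_Z$ gives $\dim Y=n$.
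\end{example}

\begin{remark}\label{rem:open}
For any $q$, the construction in Example~\ref{ex:lattes} gives an endomorphism of $\bP^{n-1}$ with all local degrees at most $n!$, because $K_Z$ acts freely. Hence the Zariski open condition in Theorem~\ref{thm:poly} is nonempty as soon as $p^{a+1}>n!$. All but finitely many $q$ have such a prime factor $p$.
\end{remark}

\section{Galois endomorphisms of rationally connected varieties}\label{sec:rc}

To apply Theorem~\ref{thm:tool} to a Galois endomorphism, we bound the exponent of its Galois group.

\begin{lemma}\label{lem:cyclic}
Let a cyclic $p$-group $C$ act faithfully on a projective variety $W$ of dimension $m$. Let $L$ be a $C$-linearized line bundle such that every stabilizer $C_w$ acts trivially on $L_w^q$. Then $|C|$ divides $q\,(L^m)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $W$ is normal. Choose an invariant rational section of $L$. Let $V$ be a component of its divisor, with multiplicity $a_V$ and stabilizer $D$, and let $I$ be the kernel of the action of $D$ on $V$. The orbit of $V$ contributes $a_V[C:D](L^{m-1}\cdot V)$ to $(L^m)$. So it suffices to show that
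\begin{equation}\label{eq:D}
|D|\ \text{ divides }\ q\,a_V\,(L^{m-1}\cdot V).
\end{equation}

Let $\chi$ be the character by which $I$ acts on $L|_V$. The group $I$ acts faithfully on the conormal line at the generic point of $V$, and the section is invariant. Hence $|\ker\chi|=\gcd(|I|,a_V)$.

If $\chi$ is trivial, then $|I|$ divides $a_V$. Now \eqref{eq:D} follows from the induction hypothesis for $D/I$ acting on $V$.

Suppose that $\chi$ is nontrivial, and let $w\in V$. The character of $D_w$ on $L_w$ extends $\chi$. Since the subgroups of $C$ are totally ordered, its kernel is $\ker\chi$. As this character is killed by $q$, the order $|D_w|$ divides $q\,|\ker\chi|$, hence divides $q\,a_V$. Since $D$ is abelian, we may cut $V$ successively by semi-invariant rational sections of $L$ (cf.~\cite[\S3]{KZ}). This expresses $L^{m-1}\cdot V$ as the degree of a $D$-invariant zero-cycle on $V$, that is, as an integral combination of the numbers $|D|/|D_w|$. So \eqref{eq:D} holds again.
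\end{proof}

\begin{lemma}\label{lem:exponent}
Let a finite group $G$ act faithfully on a projective variety $W$ of dimension $m$. Let $L$ be a line bundle whose isomorphism class is $G$-invariant, and suppose that $L^q$ is pulled back from $W/G$. Then the exponent of $G$ divides $q\,(L^m)$.
\end{lemma}

\begin{proof}
Let $C\le G$ be a cyclic $p$-group, and let $C_{w_0}$ be the largest stabilizer in $C$. As $C$ is cyclic, $L$ has a $C$-linearization. After twisting it by a character of $C$, we may assume that $C_{w_0}$ acts trivially on $L_{w_0}$.

The induced linearization of $L^q$ differs from the one coming from $W/G$ by a character of $C$. Evaluating at $w_0$ shows that this character is trivial on $C_{w_0}$, hence on every stabilizer. So Lemma~\ref{lem:cyclic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Let $G$ be the Galois group of $f$. It has order $q^n$.

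(1) Put $L=\cO_X(H)$ and $d=\ed(f)$. The class of $L^q\cong f^*L$ is $G$-invariant. Since $\Pic(X)$ is torsion free, so is the class of $L$. By Lemma~\ref{lem:exponent}, the exponent of $G$ divides $q(H^n)$.

The automorphisms of $L$ covering elements of $G$ form a central extension $\widetilde G$ of $G$ by $\bG_m$. For each $j$, the determinant of the cohomology of $L^j$ is a character of $\widetilde G$ of weight $j\,\chi(X,L^j)$ on $\bG_m$. This weight is a polynomial in $j$ with leading term $(H^n)j^{n+1}/n!$. Taking the $(n+1)$-st finite difference, we obtain a character of $\widetilde G$ of weight $r=(n+1)(H^n)$. Twisting by its inverse gives a $G$-linearization of $L^r$.

Theorem~\ref{thm:tool} now shows that $q^n$ divides $\bigl(q(H^n)\bigr)^d\,r^n(H^n)$, which is the assertion.

(2) By Theorem~\ref{thm:JL}(2), $X$ is toric. Choose line bundles $\mathcal L_1,\dots,\mathcal L_\rho$ forming a basis of $\Pic(X)$, and let $R$ be the corresponding Cox ring. It is a polynomial ring in $n+\rho$ variables, whose degrees are the classes of the torus invariant prime divisors. Each of these classes is primitive in $\Pic(X)$, because the divisors of the rays outside any maximal cone form a basis.

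Fix isomorphisms $f^*\mathcal L_i\cong\mathcal L_i^q$. They define an injection $f^*\colon R\to R$ which multiplies degrees by $q$. Let $\Gamma$ be the group of elements $g\in G$ together with isomorphisms $g^*\mathcal L_i\cong\mathcal L_i$ whose $q$-th powers are the canonical isomorphisms $g^*f^*\mathcal L_i=f^*\mathcal L_i$. Then $\Gamma$ is an extension of $G$ by $\mu_q^\rho$. It acts on $R$ preserving degrees, and $R^\Gamma=f^*R$.

Choose a $\Gamma$-stable graded space $V=\bigoplus_\delta V_\delta$ of free generators of $R$. As $R^\Gamma$ is a polynomial ring, $\Gamma$ is generated by pseudo-reflections \cite{ST54}. Thus $\Gamma=\prod_\delta\Gamma_\delta$ with $\Gamma_\delta\subset\operatorname{GL}(V_\delta)$. A basic invariant of $\Gamma_\delta$ of polynomial degree $k$ is a minimal generator of $f^*R$. So $k\delta=q\delta'$ with both $\delta$ and $\delta'$ primitive, and hence $k=q$.

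By \cite[Theorem~2.3 and Lemma~5.1]{LZ26}, an irreducible reflection group all of whose degrees equal $q$ is either $\mu_q$, or has rank two. In the second case $q$ is even, and the group contains $-1$ and a reflection of order two. Take $p=2$ if $q$ is even, and let $p$ be any prime factor of $q$ otherwise. In a suitable homogeneous basis of $V$, the group $\Gamma$ then contains the diagonal group $\mu_p^{n+\rho}$.

The field $\bC(X)$ is generated by the Laurent monomials of degree zero in this basis. They form a saturated sublattice of rank $n$ in $\bZ^{n+\rho}$. Hence $G$ contains $\mu_p^n$, acting birationally as it does on $\bG_m^n$. That action has essential dimension $n$ by \cite[Theorems~3.1 and~6.1]{BR97}.
\end{proof}

\section{Galois endomorphisms of arbitrary normal varieties}\label{sec:general}

In this section $X,H,A,b$ are as in Theorem~\ref{thm:main}, $\alpha\colon X\to A$ is the Albanese morphism, and $t=n-b$. Let $f$ be a Galois endomorphism with group $G$ and $f^*H\equiv qH$. The words \emph{bounded} and \emph{large} refer to constants depending only on $(X,H)$.

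We multiply $H$ by the order of the torsion subgroup of the N\'eron--Severi group. Then $f^*H-qH$ lies in $\alpha^*\Pic^0(A)$. So does $\gamma^*H-H$, for every automorphism $\gamma$ with $\gamma^*H\equiv H$. This includes all elements of $G$, because $qH\equiv f^*H$.

By Theorem~\ref{thm:JL}(1), $\alpha$ is flat with normal integral fibres of dimension $t$. The endomorphism $f_A$ of $A$ induced by $f$ is a translate of an isogeny $\varphi$. Put $K=\ker\varphi$.

\begin{lemma}\label{lem:alb}
There are an ample class $\Theta_0$ on $A$ and an integer $c$, both independent of $f$, such that the following assertions hold.
\begin{enumerate}
\item $G$ acts on $A$ by translations, through a surjection $G\to K$. We have $|K|=q^b$, and the kernel $G_0$ has order $q^t$.
\item The exponents of $K$ and $G_0$ divide $cq$.
\item If $B\subset A$ is an abelian subvariety of dimension $\beta$, then
$$|K\cap B|\,(\Theta_0^\beta\cdot\varphi(B))=q^\beta\,(\Theta_0^\beta\cdot B).$$
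\end{enumerate}
\end{lemma}

\begin{proof}
All fibres of $\alpha$ have the same $H$-degree, so $f$ maps each fibre onto a fibre with degree $q^t$. Hence $X\to X\times_{A,f_A}A$ has degree $q^t$, and $|K|=q^b$. For $g\in G$ we have $f_A\circ g=f_A$ on $A$, so $g$ acts by a translation in $K$. The group $G$ is transitive on the components of the preimage under $f$ of a fibre of $\alpha$. This proves (1).

Put $\Theta_0=\alpha_*(H^{t+1})$. It has positive degree on every curve in the abelian variety $A$, so it is ample. Flat base change gives $q^{t+1}\Theta_0\equiv\alpha_*\bigl((f^*H)^{t+1}\bigr)\equiv q^t\varphi^*\Theta_0$. Thus $\varphi^*\Theta_0\equiv q\Theta_0$, and (3) is the projection formula.

If $\lambda$ is the polarization defined by $\Theta_0$, then $\hat\varphi\lambda\varphi=q\lambda$, so $qK\subset\ker\lambda$. This proves (2) for $K$. For $G_0$, apply Lemma~\ref{lem:exponent} to the restriction of $H$ to a general fibre of $\alpha$.
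\end{proof}

Let $\Lambda$ be the group of automorphisms of $X$ which fix the numerical class of $H$ and act on $A$ by translations. As $H$ is ample, $\Lambda$ is an algebraic group of finite type. It contains $G$. Let $\Lambda_0$ be the kernel of $\Lambda\to A$.

The group $\Lambda_0$ is linear. Indeed, choose $k$ such that $kH$ is very ample and $\alpha_*\cO_X(kH)$ is locally free, of rank $r$ say. If $\gamma\in\Lambda_0$ and $\gamma^*H\sim H+\alpha^*\eta$, then comparing the determinants of the direct images gives $kr\eta=0$. So $\Lambda_0$ preserves $|krH|$.

Fix a maximal torus $T$ of $\Lambda_0$, and let $S$ be its centralizer in $\Lambda$.

\begin{lemma}\label{lem:semiabelian}
Suppose that $q$ is large. Then $S$ is a semiabelian variety, an extension of $A$ by $T$, and it has a dense free orbit $X^\circ\subset X$. After conjugating $f$ by an element of $\Lambda_0$, the index $[G:G\cap S]$ is bounded.
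\end{lemma}

\begin{proof}
Embed $\Lambda_0$ in a projective linear group. By Jordan's theorem, a subgroup of bounded index in $G_0$ lies in a maximal torus $T'$ of that group. The number of components of $T'\cap\Lambda_0$ is bounded as $T'$ varies. Since the maximal tori of $\Lambda_0$ are conjugate, we may assume after conjugating $f$ that $[G_0:G\cap T]\le J$ for a constant $J$.

By Lemma~\ref{lem:alb}, $q^t/J\le|G\cap T|\le(cq)^{\dim T}$. So $\dim T\ge t$ for large $q$. A faithful torus action is generically free, and the orbits of $T$ lie in fibres of $\alpha$. Hence $\dim T=t$.

The image of $\Lambda$ in $A$ is a closed subgroup which is independent of $f$ and contains $K$. If its identity component $B$ has dimension $\beta$, then $|K|/q^\beta$ is bounded by Lemma~\ref{lem:alb}(3). So $B=A$ for large $q$. By the conjugacy of maximal tori, $\Lambda=\Lambda_0\cdot N_\Lambda(T)$. Also $S$ has finite index in $N_\Lambda(T)$. It follows that $S\to A$ is surjective.

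Consequently $T$ has a dense free orbit in every fibre of $\alpha$, and these orbits form a $T$-torsor $X^\circ\to A$. An element of $S\cap\Lambda_0$ is an automorphism of this torsor. It is given by a morphism $A\to T$, which is constant. So $S\cap\Lambda_0=T$, which proves the first assertion.

Let $G_1$ be the subgroup generated by the $J!$-th powers of the elements of $G_0$. It is normal in $G$, and it is a subgroup of bounded index in $T[cq]$. The conjugation action of $T$ on $\Lambda$ has only finitely many distinct stabilizers. A fixed proper closed subgroup of $T$ contains $O(q^{t-1})$ elements of $T[cq]$. So for large $q$, the group $G_1$ lies in no proper stabilizer. This means that the centralizer of $G_1$ in $\Lambda$ is $S$. Therefore $G$ normalizes $S$, hence also $T$, and $[G:G\cap S]\le[N_\Lambda(T):S]$.
\end{proof}

The compressible maps in \cite[Examples~4.9 and~4.10]{FLZ26} have cyclic Galois groups of order $q^2$. The next lemma excludes this behaviour for large $q$. For ruled surfaces, its first assertion is part of \cite[Proposition~2.3.1]{ZhS06}.

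\begin{lemma}\label{lem:split}
In the situation of Lemma~\ref{lem:semiabelian}, $S$ is isogenous to $T\times A$. Moreover, the exponent of $G\cap S$ divides $c'q$ for an integer $c'$ independent of $f$.
\end{lemma}

\begin{proof}
We identify $X^\circ$ with $S$. Then $X=S\times^TX_0$, where $X_0$ is a fibre of $\alpha$ and is a projective toric variety. Taking the divisor of a $T$-semi-invariant rational section, we write
$$H\sim H_0+\alpha^*\Theta ,$$
with $H_0$ a Cartier divisor supported on $X\setminus S$. Let $M$ be the character lattice of $T$, and let $\Delta\subset M\otimes\bQ$ be the $t$-dimensional lattice polytope of the ample divisor $H_0|_{X_0}$. The extension $S$ corresponds to a homomorphism $P\colon M\to\Pic^0(A)$, and for $k\ge1$ we have
\begin{equation}\label{eq:direct}
\alpha_*\cO_X(kH_0)=\bigoplus_{\chi\in k\Delta\cap M}P(\chi).
\end{equation}
All these data are independent of $f$.

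\smallskip
\emph{Step 1: $f^*H_0\sim qH_0+\alpha^*\xi_0$ for some $\xi_0\in\Pic^0(A)$.}
The divisor $H_0$ is generated over $A$ by the numerically trivial bundles in \eqref{eq:direct}, so it is nef. It is numerically trivial on the section of $\alpha$ given by any $T$-fixed point of $X_0$. Hence, for a $\bQ$-divisor $\Xi$ on $A$, the class $H-\alpha^*\Xi$ is nef if and only if $\Theta-\Xi$ is nef.

Nefness is unaffected by $f^*$ and $\varphi^*$. So $q\Theta-\varphi^*\Xi$ is nef if and only if $\varphi^*\Theta-\varphi^*\Xi$ is nef. Since $\Xi$ is arbitrary, $\varphi^*\Theta\equiv q\Theta$. This proves the claim.

\smallskip
\emph{Step 2: $P(M)$ is finite.}
Let $\Delta'$ be the image of $\Delta$ in $\Pic^0(A)\otimes\bQ$. By \eqref{eq:direct}, it is the set of those $\xi$ for which $H_0-\alpha^*\xi$ is $\bQ$-linearly equivalent to an effective divisor. This property holds for a divisor if and only if it holds for its pull-back by $f$. So the affine bijection $\xi\mapsto(\varphi^*\xi-\xi_0)/q$ maps the polytope $\Delta'$ onto itself.

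Some power of this bijection fixes all vertices of $\Delta'$. Hence $(\varphi^*)^k-q^k$ annihilates $P(M)\otimes\bQ$ for some $k\ge1$. But $(\varphi^*)^k-q^k$ is an isogeny of $\Pic^0(A)$, since $\varphi^*\Theta_0\equiv q\Theta_0$ forces the eigenvalues of $\varphi^*$ on $H^1(A,\cO_A)$ to have modulus $\sqrt q$. Thus $P(M)$ is finite, say of exponent $\ell$.

Every $\chi\in\ker P$ extends uniquely to a character $z^\chi$ of $S$. In particular, $S$ is isogenous to $T\times A$.

\smallskip
\emph{Step 3: the exponent.}
By \eqref{eq:direct}, $|\ell H_0|$ is nonempty. Pulling back by $f$ and using \eqref{eq:direct} again, we get $\ell\xi_0\in P(M)$, so $\ell^2\xi_0=0$. Put $H_1=\ell^2H_0$ and $\Delta_1=\ell^2\Delta$. Then $f^*H_1\sim qH_1$.

The space $H^0(X,kH_1)$ has a basis consisting of the $z^\chi$ with $\chi\in k\Delta_1\cap\ker P$. The vertices of $\Delta_1$ lie in $\ker P$, so $|H_1|$ is base point free. Let $U\subset H^0(X,qH_1)$ be the subspace corresponding to $f^*|H_1|$. It is base point free as well.

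Let $g\in G\cap S$. It fixes every divisor of $f^*|H_1|$, so it acts on $U$ by a scalar. Let $v$ be a vertex of $\Delta_1$. At the corresponding $T$-fixed point of $X_0$, the only nonvanishing basis section of $qH_1$ is $z^{qv}$. So $z^{qv}$ occurs with nonzero coefficient in some element of $U$. Since $g$ acts diagonally on the basis, the scalar equals $z^{qv}(g)$. Therefore $z^{v-v'}(g^q)=1$ for all vertices $v,v'$.

Together with Lemma~\ref{lem:alb}(2), this shows that $g^{cq}$ lies in $T$ and is killed by all the characters $v-v'$. These characters span $M\otimes\bQ$. So $g^{cq}$ lies in a finite group which is independent of $f$.
\end{proof}

We can now prove the main theorem. The last step follows the proof of \cite[Theorem~2]{KZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar}]
Assertion (1) is contained in Lemmas~\ref{lem:semiabelian} and~\ref{lem:split}.

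Let $X\dashrightarrow Y$ be a compression with irreducible general fibres, where $Y$ is smooth and projective of dimension $\ed(f)$. The maximal rationally connected quotient $Y'$ of $Y$ is not uniruled, while the fibres of $\alpha$ are rational. So $X\dashrightarrow Y'$ factors through $A$. By Proposition~\ref{prop:KZ}(1), we may take $Y'=A/B$ for an abelian subvariety $B$, of dimension $\beta$ say. A general fibre $Y_0$ of $Y\to A/B$ is smooth and rationally connected, and
\begin{equation}\label{eq:sum}
\ed(f)=b-\beta+\dim Y_0 .
\end{equation}

Let $G_B\le G$ be the preimage of $K\cap B$. It acts trivially on $A/B$, hence faithfully on $Y_0$. It has order $q^t|K\cap B|$. By Lemmas~\ref{lem:semiabelian} and~\ref{lem:split}, its abelian subgroup $G_B\cap S$ has bounded index and has exponent dividing $c'q$. Proposition~\ref{prop:KZ}(2) therefore gives
\begin{equation}\label{eq:final}
q^t\,|K\cap B|\le C\,q^{\dim Y_0},
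\end{equation}
where $C$ depends on neither $f$ nor $B$.

The image of $K$ in $A/B$ is killed by $cq$, so it has order at most $(cq)^{2(b-\beta)}$. Thus $|K\cap B|\ge\max\{1,\,c^{-2b}q^{2\beta-b}\}$. For large $q$, the inequality \eqref{eq:final} forces $\dim Y_0\ge t+\max\{0,2\beta-b\}$. By \eqref{eq:sum},
$$\ed(f)\ge t+\max\{b-\beta,\beta\}\ge n-\lfloor b/2\rfloor .$$
This proves (2).

Under the hypothesis of (3) we have $\varphi(B)=B$, so $|K\cap B|=q^\beta$ by Lemma~\ref{lem:alb}(3). For large $q$, \eqref{eq:final} forces $\dim Y_0\ge t+\beta$, and \eqref{eq:sum} gives $\ed(f)=n$.

For the corollary, fix any ample divisor $H$ on $X$, and let $f$ be $q$-scalar. Then $\varphi^*$ is multiplication by $q$ on $N^1(A)$. Let $B$ be an abelian subvariety, and let $\Xi$ be the pull-back of an ample divisor on $A/B$. Since $\varphi^*\Xi\equiv q\Xi$ is numerically trivial on $B$, we have $\varphi(B)=B$. So (3) applies.
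\end{proof}

We end by showing that Theorem~\ref{thm:main}(2) cannot be improved. The mechanism is the one found in \cite{LOZ25} for abelian surfaces.

\begin{example}\label{ex:sharp}
Let $E$ be an elliptic curve, let $u,v$ be coprime positive integers, and put $q=u^2+v^2$. The isogeny $\varphi(x,y)=(ux-vy,\,vx+uy)$ of $E^2$ multiplies the product polarization by $q$. Its kernel meets $E\times\{0\}$ trivially, so it injects into the second factor.

Let $X=(E^2)^k\times\bP^t$ with the product polarization $H$. Let $f$ act by $\varphi$ on each factor $E^2$ and by the $q$-th power map on $\bP^t$. Then $f$ is Galois and $f^*H\equiv qH$. The Galois group acts faithfully on the quotient $E^k\times\bP^t$ of $X$. Hence $\ed(f)\le k+t=n-b/2$, for arbitrarily large $q$ and a fixed pair $(X,H)$.
\end{example}

\end{document}
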